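\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Lipschitz sections and mean values]{Lipschitz sections and mean values: a short proof of Kolyada's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le p<\infty$. Kolyada proved that a function on $\R^2$ is
equivalent to a bounded uniformly continuous function whenever the
$\Lip(1/p)$ norms of its horizontal and vertical sections lie in
the Lorentz space $L^{p,1}(\R)$, and he estimated its supremum and
its modulus of continuity. We obtain this theorem, with both
estimates, from one telescoping sum of mean values over squares
whose projections onto each axis are disjoint. The constants are
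$4$ and $13$ for all $p$.
\end{abstract}

\maketitle

\section{Introduction}

A number of Sobolev embeddings follow from information about the
restrictions of a function to lines parallel to the axes. This
method goes back to Gagliardo \cite{Ga} and was developed by
Fournier \cite{Four}; see also \cite{AK}. In these works, bounds for
the suprema of the restrictions lead to integrability of the
function. Here we deal with bounds for their Lipschitz norms, which
lead to continuity.

All functions below are measurable. For a function $f$ on $\R^2$,
we write $f_x=f(x,\cdot)$ and $f_y=f(\cdot,y)$ for its
\emph{sections}. If $0<\alpha\le1$ and $g$ is a function on $\R$, put
$$
\|g\|^*_{\Lip\alpha}=\sup_{h>0}\frac{\|g(\cdot+h)-g\|_\infty}{h^{\alpha}},
\qquad
\|g\|_{\Lip\alpha}=\|g\|_\infty+\|g\|^*_{\Lip\alpha},
$$
where $\|\cdot\|_\infty$ is the essential supremum norm. We write
$g\in S_0(\R^n)$ if $g$ is finite almost everywhere and each set
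$\{|g|>\lambda\}$, $\lambda>0$, has finite measure. The
non-increasing rearrangement of $|g|$ is denoted by $g^*$. For
$1\le p<\infty$, the Lorentz space $L^{p,1}(\R)$ consists of those
$g\in S_0(\R)$ for which
$$
\|g\|_{p,1}=\int_0^\infty g^*(t)\,t^{1/p-1}\,dt<\infty .
$$
Finally, $f\in\mathcal U_p(\R^2)$ means that both functions
$$
y\mapsto\|f_y\|_{\Lip(1/p)}\quad\text{and}\quad
x\mapsto\|f_x\|_{\Lip(1/p)}
$$
belong to $L^{p,1}(\R)$.

Algervik \cite[Theorem 8.13]{Alg} showed that $f$ has a bounded
uniformly continuous representative if the $\Lip\alpha$ norms of its
sections lie in $L^r(\R)$ for some $r\in(1/\alpha,\infty)$ (we quote
this result from \cite{K}). The limiting exponent was treated by
Kolyada \cite[Theorem 2.1]{K}, who reached the same conclusion, in a
quantitative form, for all $f\in\mathcal U_p(\R^2)$. As shown in
\cite{K}, the case $p=1$ contains Sobolev's theorem that an
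integrable function on $\R^2$ with integrable pure second
derivatives is equivalent to a continuous one.

The argument in \cite{K} is the only proof of Kolyada's theorem that
we know of. It starts from an estimate of $f^*(t)-f^*(2t)$, obtained
by studying projections and sections of level sets of $f$. This
gives boundedness. For continuity, the argument is repeated for the
difference between $f$ and its Steklov mean, and is combined with a
second rearrangement estimate for that difference.

Our purpose is to give a proof which needs none of these estimates.
We approach a point along the diagonal direction by a chain of
squares whose projections onto each axis are pairwise disjoint, and
we add up the differences of consecutive mean values of $f$. The sum
is bounded by a one-dimensional integral, and this gives boundedness
and continuity together. Apart from Fubini's theorem, we use only
the Lebesgue differentiation theorem and the Hardy--Littlewood
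inequality on the line.

Telescoping of mean values is a classical device; see Campanato
\cite{Cam} and Meyers \cite{Mey}. Chains of balls with bounded
overlap are used by Haj{\l}asz and Koskela \cite{HK}. The closest
argument known to us is due to Zhou \cite{Zh}, who used a sequence
of disjoint balls shrinking to a point to prove uniform continuity
of functions in the Haj{\l}asz space $M^{1,s}$ on an $s$-regular
metric space, $s\le1$. What we add is the observation that a chain
with disjoint \emph{projections} makes this method work for
conditions on sections. From \cite{K} we keep the verification that
$f\in S_0(\R^2)$, the comparison of two values of $f$ through a
corner point, and the plan of approximating $f$ uniformly by means
over squares.

Section 2 contains the statement of the theorem, its proof, and two
remarks.

\section{Continuity}

Throughout this section $1\le p<\infty$ and $\alpha=1/p$. All squares
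have sides parallel to the axes, and $M(g;E)=|E|^{-1}\int_E g$ is the
mean value of $g$ over $E$. For a continuous function $f$ on $\R^2$
we put
$$
\omega(f;\delta)=\sup\{|f(x,y)-f(x',y')|:\ |x-x'|\le\delta,\ |y-y'|\le\delta\}.
$$
(In \cite{K} only non-negative increments are taken, which can only
decrease this quantity.)

If $0\le g\in S_0(\R)$, $a\in\R$ and $h>0$, then
\begin{equation}\label{HL}
h^\alpha M(g;[a,a+h])\le\int_0^h g(a+t)\,t^{\alpha-1}\,dt
\le\int_0^h g^*(t)\,t^{\alpha-1}\,dt .
\end{equation}
Both inequalities hold because $t^{\alpha-1}$ is non-increasing. The
second one is the Hardy--Littlewood inequality
$\int_\R|uv|\le\int_0^\infty u^*v^*$ \cite[Ch.~2, Theorem 2.2]{BS}
with $u(t)=g(a+t)$ and $v(t)=t^{\alpha-1}\chi_{(0,h)}(t)$.

\begin{teo}[Kolyada]\label{main}
Let $1\le p<\infty$ and $f\in\mathcal U_p(\R^2)$. Put
$$
\varphi_1(y)=\|f_y\|^*_{\Lip(1/p)},\qquad
\varphi_2(x)=\|f_x\|^*_{\Lip(1/p)},
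$$
$$
\Phi(\delta)=\int_0^\delta[\varphi_1^*(t)+\varphi_2^*(t)]\,t^{1/p-1}\,dt .
$$
Then $f\in S_0(\R^2)$, and $f$ coincides almost everywhere with a
bounded uniformly continuous function $\bar f$. Furthermore,
\begin{equation}\label{bound}
\|f\|_\infty\le4\,(\|\varphi_1\|_{p,1}+\|\varphi_2\|_{p,1})
\end{equation}
and
\begin{equation}\label{omega}
\omega(\bar f;\delta)\le13\,\Phi(\delta)\qquad(\delta>0).
\end{equation}
\end{teo}

\begin{proof}
By assumption,
$\Phi(\infty)=\|\varphi_1\|_{p,1}+\|\varphi_2\|_{p,1}$ is finite, so
$\Phi(\delta)\to0$ as $\delta\to0$. The functions
$\psi_1(y)=\|f_y\|_\infty$ and $\psi_2(x)=\|f_x\|_\infty$ also lie in
$L^{p,1}(\R)$. Up to a null set, $\{|f|>\lambda\}$ is contained in
$\{\psi_2>\lambda\}\times\{\psi_1>\lambda\}$, and hence
$f\in S_0(\R^2)$. By \eqref{HL}, for every square $I\times J$ of side
$h$,
\begin{equation}\label{large}
M(|f|;I\times J)\le M(\psi_1;J)\le h^{-\alpha}\|\psi_1\|_{p,1}.
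\end{equation}
In particular, $f$ is locally integrable.

Let two squares $Q=I\times J$ and $Q'=I'\times J'$ lie in a common
square of side $d$. By the definition of $\varphi_1,\varphi_2$ and
Fubini's theorem, for almost all $(x,y,x',y')\in Q\times Q'$,
\begin{align*}
|f(x,y)-f(x',y')|&\le|f(x,y)-f(x',y)|+|f(x',y)-f(x',y')|\\
&\le d^\alpha[\varphi_1(y)+\varphi_2(x')].
\end{align*}
Averaging over $Q\times Q'$ gives
\begin{equation}\label{two}
|M(f;Q)-M(f;Q')|\le d^\alpha[M(\varphi_1;J)+M(\varphi_2;I')].
\end{equation}

For $k\in\mathbb Z$, let $I_k=[2^{k-1},2^k)$ and
$$
F_k(x,y)=M\bigl(f;(x+I_k)\times(y+I_k)\bigr).
$$
The functions $F_k$ are continuous. The squares which define
$F_k(x,y)$ and $F_{k-1}(x,y)$ lie in $[x,x+2^k]\times[y,y+2^k]$ and
have sides at least $2^{k-2}$. Hence $F_k\to f$ as $k\to-\infty$ at
every Lebesgue point of $f$. Moreover, since
$2^{k\alpha}/2^{k-2}\le4t^{\alpha-1}$ for $0<t\le2^k$, inequality
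\eqref{two} with $d=2^k$ yields
\begin{equation}\label{step}
\begin{aligned}
&|F_k(x,y)-F_{k-1}(x,y)|\\
&\qquad\le4\int_{I_k}\varphi_1(y+t)\,t^{\alpha-1}\,dt
+4\int_{I_{k-1}}\varphi_2(x+t)\,t^{\alpha-1}\,dt .
\end{aligned}
\end{equation}
The intervals $I_k$, $k\le n$, are disjoint and lie in $(0,2^n)$.
Summing \eqref{step} and applying \eqref{HL}, we find that
$$
\sum_{k\le n}|F_k-F_{k-1}|\le4\,\Phi(2^n)
\quad\text{everywhere on }\R^2\qquad(n\in\mathbb Z).
$$
Therefore $F_k$ converges uniformly as $k\to-\infty$. The limit
$\bar f$ is continuous, equals $f$ almost everywhere, and satisfies
\begin{equation}\label{approx}
\sup_{\R^2}|\bar f-F_n|\le4\,\Phi(2^n)\qquad(n\in\mathbb Z).
\end{equation}
By \eqref{large}, $F_n\to0$ as $n\to+\infty$, so \eqref{approx}
implies \eqref{bound}.

Finally, given $\delta>0$, choose $n$ with $2^n\le\delta<2^{n+1}$ and
put $h=2^{n-1}$. If $|x-x'|\le\delta$ and $|y-y'|\le\delta$, then the
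squares which define $F_n(x,y)$ and $F_n(x',y')$ have side $h$ and
lie in a common square of side $5h$. By \eqref{two} and \eqref{HL},
$\omega(F_n;\delta)\le5\Phi(h)$. Together with \eqref{approx}, this
gives
$$
\omega(\bar f;\delta)\le8\,\Phi(2^n)+5\,\Phi(h)\le13\,\Phi(\delta).
$$
Thus \eqref{omega} holds, and $\bar f$ is uniformly continuous.
\end{proof}

\begin{rem}
It is the disjointness of the intervals $I_k$ that lets the proof
cover $p=1$. With the usual Steklov means, that is, with $[0,2^k]$ in
place of $I_k$, the summation would produce the weight
$$
\sum_{k\le n}2^{k(\alpha-1)}\chi_{[0,2^k]}(t),\qquad 0<t<2^n.
$$
For $\alpha<1$ this is at most $c_\alpha t^{\alpha-1}$, but for
$\alpha=1$ it exceeds $\log_2(2^n/t)$.
\end{rem}

\begin{rem}
Summing \eqref{step} over all $k\in\mathbb Z$, without passing to
rearrangements, we obtain a pointwise refinement of \eqref{bound}:
for every $(x,y)\in\R^2$,
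$$
|\bar f(x,y)|\le4\int_0^\infty[\varphi_1(y+t)+\varphi_2(x+t)]\,t^{1/p-1}\,dt .
$$
\end{rem}

\end{document}
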